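\documentclass[12pt]{article}
\usepackage[margin=20mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\def\Z{\mathbb{Z}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title{Dudeney sets of every order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{Dudeney set} of order $n$ is a set of Hamilton cycles of the complete graph $K_n$ such that each path of length two lies in exactly one of the cycles. Dudeney's round table problem, which is more than a century old, asks for such a set for each $n\geq3$. The even case was settled in 1993, but the published solutions of odd order cover only a set of density zero. We solve the problem for every $n$. For each odd $n\geq23$ we give an explicit Dudeney set with a cyclic automorphism group of order $n-2$.
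\end{abstract}

\section{Introduction}\label{s:intro}

A \emph{$2$-path} in a graph is a path with two edges. A \emph{Dudeney set} of order $n$ is a set of Hamilton cycles of $K_n$ which between them contain every $2$-path exactly once. There are $n\binom{n-1}2$ such paths and each Hamilton cycle contains $n$ of them, so a Dudeney set has $\binom{n-1}2$ members. An \emph{automorphism} of a Dudeney set is a permutation of the vertices that permutes its cycles.

The name comes from a puzzle of Dudeney~\cite[Problem 273]{Dud}. He asked how to seat $n$ people at a round table on $\binom{n-1}{2}$ occasions, so that nobody has the same two neighbours twice. It has been conjectured that this is always possible (see, e.g.,~\cite{KMMN}). Our main result confirms the conjecture, with no exceptions.

\begin{thm}\label{t:main}
There is a Dudeney set of order $n$ for every $n\geq3$.
\end{thm}

Kobayashi, Kiyasu-Zen'iti and Nakamura~\cite{KKN} dealt with even $n$. We deal with odd $n$ by a direct construction, which needs no computer search and has a large cyclic symmetry.

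\begin{thm}\label{t:cyclic}
Let $n\geq3$ be odd, with $n\notin\{3,5,7,9,13,15,17,21\}$. Then there is a Dudeney set of order $n$ with an automorphism that fixes two vertices and permutes the others in a single cycle.
\end{thm}

Dudeney sets of the eight excluded orders are already known, so Theorem~\ref{t:main} will follow.

The proof has some resemblance to work of Allsop and Wanless~\cite{AW} on row-Hamiltonian Latin squares. They first use automorphisms to cut down the number of cycles that must be examined. They then express Hamiltonicity as the non-singularity of a symmetric matrix over $\Z_2$, and shrink that matrix by local reductions which preserve its determinant. We also use automorphisms and local reductions. Each of our cycles reduces to a zigzag path whose structure does not depend on the factorisation of $n-2$.

In \S\ref{s:bm} we survey earlier work and turn Theorem~\ref{t:cyclic} into a problem about decomposing one graph into matchings. We solve that problem in \S\ref{s:main}, and \S\ref{s:c} contains some open questions.

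\section{Motivation and background}\label{s:bm}

A \emph{$1$-factor} of a graph is a perfect matching, and a \emph{$1$-factorisation} is a partition of the edges into $1$-factors. A $1$-factorisation is \emph{perfect} if any two of its $1$-factors form a Hamilton cycle. For a perfect $1$-factorisation of $K_n$, these Hamilton cycles are a Dudeney set. Thus the even case of Dudeney's problem is a weakening of Kotzig's conjecture that $K_n$ has a perfect $1$-factorisation for all even $n\geq4$. That conjecture remains open; see~\cite{CS} for recent progress.

A complete graph of odd order has no $1$-factor, and the odd case of Dudeney's problem has proved more stubborn. We will quote the following results.

\begin{thm}\label{t:known}
There is a Dudeney set of order $n$ if
\begin{enumerate}[(i)]
\item $n\geq4$ is even \textup{\cite{KKN}},
\item $n=2^e+1$ for a positive integer $e$ \textup{\cite{NKI}}, or
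\item $n-2$ is an odd prime for which $2$ is a primitive root \textup{\cite{HKN}}.
\end{enumerate}
\end{thm}

Solutions are also known when $n-2$ is a prime with $-2$ as a primitive root, for some further cases in which $n-2$ is prime, and for a few sporadic orders; see~\cite{KMMN,KMKN}. For odd $n$, a relaxed problem in which every $2$-path is covered twice has also been studied~\cite{KMKN}.

We start from two ideas in this literature. One is to form Hamilton cycles from pairs of matchings, as in the even case. The other is to pass from $K_{n-1}$ to $K_n$ by inserting a new vertex into an edge of each cycle, and to reassemble the displaced edges into further cycles. The second idea underlies the work on the case where $n-2$ is prime, including the black $1$-factors of~\cite{KMMN}.

The next lemma describes the classical zigzag path of Walecki.

\begin{lem}\label{l:zigzag}
Let $t\geq2$ and let $i,j\in\Z_t$ be such that $i-j$ is a unit. Join distinct $x,y\in\Z_t$ whenever $x+y\in\{i,j\}$. The result is a Hamilton path of $\Z_t$, whose ends are the two elements $x$ with $2x\in\{i,j\}$.
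\end{lem}

\begin{proof}
The product of the involutions $x\mapsto i-x$ and $x\mapsto j-x$ is translation by a unit, so the graph is connected. A vertex has degree two unless it is fixed by one of the involutions, in which case it has degree one. There are two such vertices: if $t$ is odd then each involution fixes one, and if $t$ is even then exactly one of $i,j$ is even.
\end{proof}

From now on $n=2h+3$ and $r=2h+1$, where $h\geq1$. Let $W=\Z_r\cup\{\omega\}$ and let $K_n$ have vertex set $W\cup\{\infty\}$. Translations of $\Z_r$ act on this set, fixing $\omega$ and $\infty$. We identify graphs with their edge sets. For $\sigma\in\Z_r$ define
\[
F_\sigma=\big\{\{x,y\}: x,y\in\Z_r,\ x\neq y,\ x+y=\sigma\big\}\cup\big\{\{\sigma/2,\omega\}\big\}.
\]
These sets form the usual $1$-factorisation of the complete graph on $W$, and $F_\sigma+g=F_{\sigma+2g}$. We say that the edges of $F_\sigma$ have \emph{sum} $\sigma$. Put
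\[
F=F_0\qquad\text{and}\qquad G=F_1\cup F_2\cup\dots\cup F_h.
\]

\begin{defin}
A \emph{thread} is a matching $N\subseteq G$ such that $F\cup N$ is a Hamilton path of $W$. The two ends of this path form the \emph{end pair} of $N$. A partition of $G$ into $h+1$ threads is \emph{good} if the end pairs are the edges of $F_\sigma$, for some $\sigma$.
\end{defin}

\begin{lem}\label{l:develop}
If $G$ has a good partition, then there is a Dudeney set of order $n$ that is invariant under the translations of $\Z_r$.
\end{lem}

\begin{proof}
For each thread $N$ in the partition, join $\infty$ to both ends of $F\cup N$, and take all translates of the resulting Hamilton cycle. This gives $r(h+1)=\binom{n-1}2$ cycles, so it suffices to show that each $2$-path occurs at least once. Let $x,v,y\in W$ be distinct.

Suppose that $vx\in F_\alpha$ and $vy\in F_\beta$. Interchanging $x$ and $y$ if necessary, we have $\beta-\alpha\in\{1,\dots,h\}$. Let $g=\alpha/2$. Then $vx\in F+g$ and $vy\in N+g$ for some thread $N$, so the path $x,v,y$ occurs. With the same $g$, the vertex $v-g$ is in the end pair of some thread, so the path $x,v,\infty$ occurs. Finally, $\{x,y\}$ is a translate of an edge of $F_\sigma$, so the path $x,\infty,y$ occurs.
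\end{proof}

For even $h$ we will obtain a good partition by the reassembly mentioned above.

\begin{lem}\label{l:factors}
Let $\sigma\in\{1,h\}$. Suppose that $G$ can be partitioned into $h$ perfect matchings of $W$, each of which forms a Hamilton cycle with $F$ and contains an edge of $F_\sigma$. Then $G$ has a good partition.
\end{lem}

\begin{proof}
Remove one edge of $F_\sigma$ from each matching. This leaves $h$ threads whose end pairs are the removed edges. Since $\sigma$ is a unit of $\Z_r$, Lemma~\ref{l:zigzag} shows that $F\cup F_\sigma$ is a Hamilton cycle. Hence the removed edges form one more thread, whose end pair is the remaining edge of $F_\sigma$.
\end{proof}

\section{Dudeney sets of odd order}\label{s:main}

This section is devoted to finding good partitions of $G$. We first build matchings out of small pieces that can be reduced to single edges. We then complete these matchings in four ways, according to the value of $h$ modulo $4$.

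\subsection{A linear algebra approach}\label{ss:linalg}

Allsop and Wanless~\cite{AW} use a criterion of Beck~\cite{Beck}, extending work of Cohn and Lempel~\cite{CL}, which tests a product of permutations for being a single cycle. We work with pairs of matchings, and for these a simpler matrix is available.

Let $M$ be a perfect matching of a finite set, and let $N$ be a matching on the same set with $M\cap N=\varnothing$. Suppose that $yx,x'y'\in M$ and $xx'\in N$, while $yy'\notin N$. A \emph{reduction} deletes $x$ and $x'$, with their edges, and adds $yy'$ to $M$. It plays the role of the Type One and Type Two reductions in~\cite{AW}.

\begin{lem}\label{l:det}
The adjacency matrix of $M\cup N$ is non-singular over $\Z_2$ if and only if $M\cup N$ has no cycle. Reductions preserve the determinant of this matrix.
\end{lem}

\begin{proof}
The matrix is symmetric with zero diagonal. In the expansion of its determinant the terms for a permutation and its inverse cancel, unless the two are equal. So the determinant is the number of perfect matchings of $M\cup N$, modulo $2$. Every component is a path or cycle on an even number of vertices, so this number is $2^c$, where $c$ is the number of cycles. A reduction replaces a path of length three by an edge, and does not change $c$.
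\end{proof}

Thus a matching of $h$ edges in $G$ is a thread precisely when the corresponding matrix is non-singular. We will describe reductions by their effect on the graph, since this also keeps track of the ends of our paths.

\subsection{Defining links and tracks}\label{ss:links}

Let $s=\lfloor h/2\rfloor$. For $1\leq u\leq s$, \emph{block} $u$ consists of the four vertices
\[
a_u=u,\qquad b_u=h+1-u,\qquad c_u=h+u,\qquad d_u=-u.
\]
We write $o$ for the vertex $0\in\Z_r$. If $h$ is odd we also put $p=s+1$ and $q=-p$. Together with $\omega$, these names account for each vertex of $W$ once. The edges of $F$ are $a_ud_u$ and $b_uc_u$ for each $u$, the edge $o\omega$ and, if $h$ is odd, the edge $pq$.

For $v<u$, let $Q^1_{vu}$ be the $4$-cycle joining $\{a_v,d_v\}$ completely to $\{a_u,b_u\}$. Let $Q^2_{vu}$ be the $4$-cycle joining $\{b_v,c_v\}$ completely to $\{c_u,d_u\}$. Put $E_{vu}=Q^1_{vu}\cup Q^2_{vu}$.

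\begin{lem}\label{l:edges}
The graph $G$ consists of the following edges.
\begin{enumerate}[(i)]
\item The edges of $E_{vu}$, for $1\leq v<u\leq s$.
\item The edges $b_ud_u$, $c_ud_u$, $oa_u$, $ob_u$, $\omega a_u$ and $\omega c_u$, for $1\leq u\leq s$.
\item If $h$ is odd, the edges $pa_u$, $pd_u$, $qb_u$ and $qc_u$, for $1\leq u\leq s$, and also $op$ and $\omega q$.
\end{enumerate}
\end{lem}

\begin{proof}
The sums of the edges in (i) are as follows.
\[
\begin{array}{c|c|c|c|c|c}
a_va_u&a_vb_u&d_va_u,\ b_vc_u&d_vb_u,\ b_vd_u&c_vc_u&c_vd_u\\\hline
u+v&h+1+v-u&u-v&h+1-u-v&u+v-1&h+v-u
\end{array}
\]
The edges in (ii) have sums $h+1-2u$, $h$, $u$, $h+1-u$, $2u$ and $2u-1$. Those in (iii) have sums $s+1+u$, $s+1-u$, $s+1-u$, $s+u$, $s+1$ and $h$. All these sums lie in $\{1,\dots,h\}$, and we have listed $h(h+1)=|G|$ distinct edges.
\end{proof}

In particular, $F_1$ contains the edges $d_ua_{u+1}$, $b_uc_{u+1}$, $oa_1$ and $\omega c_1$. The edges of $F_h$ are
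\begin{equation}\label{e:Fh}
a_ub_{u+1}\ \ (1\leq u<s),\qquad c_ud_u\ \ (1\leq u\leq s),\qquad ob_1,\qquad
\begin{cases}\omega a_s&\text{if $h$ is even,}\\ pa_s,\ \omega q&\text{if $h$ is odd.}\end{cases}
\end{equation}

For $e\in E_{vu}$, let $\bar e$ be the edge opposite $e$ in its $4$-cycle. Two edges $e,f\in E_{vu}$ are \emph{compatible} if $f\notin\{e,\bar e\}$. The next lemma is the basis of the construction.

\begin{lem}\label{l:link}
Let $e,f\in E_{vu}$ be compatible. Then $E_{vu}\setminus\{e,f\}$ can be split into matchings $L(e)$ and $L(f)$ with the following property. For $g\in\{e,f\}$, the edges of $L(g)$ and the edges of $F$ inside blocks $v$ and $u$ form a Hamilton path of these two blocks, with the same ends as $g$.
\end{lem}

\begin{proof}
We let $L(g)$ consist of $\bar g$ and a perfect matching of the $4$-cycle that does not contain $g$. If $e$ and $f$ lie in different $4$-cycles, then $L(e)$ takes the perfect matching that avoids $f$, and $L(f)$ takes the one that avoids $e$. If they lie in the same $4$-cycle, then that cycle is $\{e,f,\bar e,\bar f\}$, and we share out the two perfect matchings of the other cycle arbitrarily. In both cases $L(e)$ and $L(f)$ partition $E_{vu}\setminus\{e,f\}$.

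Suppose that $g\in Q^1_{vu}$. Either perfect matching of $Q^2_{vu}$, together with $b_vc_v$, $b_uc_u$ and $a_ud_u$, forms a path from $a_u$ to $b_u$ on six vertices. One end of this path lies on $g$ and the other on $\bar g$. Continuing from the latter along $\bar g$ and then $a_vd_v$ brings us to the other end of $g$. If $g\in Q^2_{vu}$, then either perfect matching of $Q^1_{vu}$, together with $a_vd_v$, $a_ud_u$ and $b_uc_u$, forms a path from $c_u$ to $d_u$. We continue along $\bar g$ and $b_vc_v$ in the same way.
\end{proof}

We call $L(g)$ a \emph{link}. Three reductions replace it by a single edge joining the ends of $g$, whichever perfect matching was chosen. We record two cases of the definition for later use:
\begin{equation}\label{e:contain}
\begin{aligned}
&\text{if $e=a_va_u$ and $f\in Q^2_{vu}$, then $a_vb_u,\ d_va_u\in L(f)$;}\\
&\text{if $e=a_va_u$ and $f=c_vc_u$, then $b_vc_u\in L(e)$.}
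\end{aligned}
\end{equation}

There is a similar device for a single block. The edge $c_ud_u$ forms the path $a_ud_uc_ub_u$ with $F$, and we call it the \emph{cap} between $a_u$ and $b_u$. The edge $b_ud_u$ forms the path $a_ud_ub_uc_u$, and we call it the \emph{cap} between $a_u$ and $c_u$.

For the remainder of the section, let $t=s$ if $h$ is even and $t=s+1$ if $h$ is odd.

\begin{defin}
A \emph{track} consists of the following data.
\begin{itemize}
\item A bijective \emph{labelling} $\lambda$ of the blocks, by $\Z_t$ if $h$ is even and by $\Z_t\setminus\{0\}$ if $h$ is odd. The \emph{colour} of a pair $\{v,u\}$ of distinct blocks is $\lambda(v)+\lambda(u)$. The \emph{natural} labelling is $\lambda(u)=u\bmod t$.
\item A permutation $\pi$ of $\Z_t$ such that $\pi(i)-i$ is a unit for all $i$.
\item A \emph{rail} for each cycle of $\pi$. This is a choice of a vertex $\rho(u)$ in each block $u$, such that $\rho(v)\rho(u)\in E_{vu}$ whenever $v<u$ and the colour of $\{v,u\}$ lies in that cycle. We say that the track \emph{selects} this edge, and give it the colour of $\{v,u\}$.
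\end{itemize}
Two tracks are \emph{compatible} if they select compatible edges from every $E_{vu}$.
\end{defin}

Suppose that we have two compatible tracks, and apply Lemma~\ref{l:link} to the selected edges of each $E_{vu}$. For $i\in\Z_t$, let $N_i$ be the matching that consists of
\begin{itemize}
\item the links $L(e)$ for the edges $e$ of colour $i$ selected by the first track, and
\item the edges of colour $\pi(i)$ selected by the first track.
\end{itemize}
Define $N'_i$ in the same way from the second track, whose data we mark with primes. These $2t$ matchings partition the edges in Lemma~\ref{l:edges}(i). The definitions and lemma below are stated for the first track, and apply equally to the second.

Block $u$ is a \emph{long end} of $N_i$ if $2\lambda(u)=i$, and a \emph{short end} of $N_i$ if $2\lambda(u)=\pi(i)$. Each block is a long end of one $N_i$ and a short end of one $N_i$. By Lemma~\ref{l:zigzag}, $N_i$ has two ends, except that it has only one if $h$ is odd and $0\in\{i,\pi(i)\}$.

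Let $\rho$ be the rail for the cycle containing $i$. We \emph{complete} $N_i$ as follows. At a short end $u$, we call $\rho(u)$ a \emph{terminal}. At a long end $u$, we add a cap between $\rho(u)$ and another vertex, and call that other vertex a \emph{terminal}. We then join each terminal to $o$ or $\omega$ by an edge of $G$, using each of $o$ and $\omega$ at most once. The result is denoted by $N_i^+$. Note that the terminals determine the caps.

When $h$ is odd and $k\in\{i,\pi(i)\}$, we use the following notation. If $k\neq0$, then $\rho[k]$ is the vertex of the rail in the block labelled $k$. If $k=0$, then $\rho[k]$ is whichever of $o$ and $\omega$ is not joined to the terminal.

\begin{lem}\label{l:trunk}
\leavevmode
\begin{enumerate}[(i)]
\item If $h$ is even, then $F\cup N_i^+$ is a Hamilton cycle of $W$.
\item If $h$ is odd, then there is a path from $\rho[i]$ to $\rho[\pi(i)]$ whose edges are those of $N_i^+$ and all the edges of $F$ that join two of its vertices. It visits all of $W$ except for $p$, $q$ and, when $i\neq0$, the three vertices other than $\rho[i]$ in the block labelled $i$.
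\end{enumerate}
\end{lem}

\begin{proof}
Let $P$ be the Hamilton path of $\Z_t$ given by Lemma~\ref{l:zigzag} for $i$ and $\pi(i)$. Each block is covered by exactly one link or cap of $N_i^+$. The only exception is the block labelled $i$ when $h$ is odd, which is covered by none. Reduce every link and cap to a single edge.

If $h$ is even, what remains inside the blocks is $P$, with each label replaced by the corresponding vertex of the rail, and with one extra edge at each long end. This path runs between the two terminals. The edge $o\omega$ and the two edges to the terminals close it into a cycle. Undoing the reductions merely subdivides edges, which proves (i).

If $h$ is odd, the same description applies, except that no block has label $0$. So we must delete $0$ from the cycle. If $0\notin\{i,\pi(i)\}$, then the neighbours of $0$ in $P$ are $i$ and $\pi(i)$. Otherwise $0$ is an end of $P$. In that case its neighbour in $P$ is the non-zero member of $\{i,\pi(i)\}$, and its other neighbour in the cycle is $\rho[0]$. Either way we are left with a path from $\rho[i]$ to $\rho[\pi(i)]$, and undoing the reductions gives (ii).
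\end{proof}

\subsection{Proving that good partitions exist when $h$ is even}\label{ss:even}

In this subsection $h=2s$ and $t=s$, and both tracks have the natural labelling and the same permutation $\pi$. By Lemmas~\ref{l:factors} and~\ref{l:trunk}, we need completions that use each edge in Lemma~\ref{l:edges}(ii) once. We also need some $\sigma\in\{1,h\}$ for which every completed matching contains an edge of $F_\sigma$.

\begin{lem}\label{l:0mod4}
If $h\equiv0\bmod4$, then $G$ has a good partition.
\end{lem}

\begin{proof}
Write $s=2z$, and let $\pi$ have cycles $(2u\ \ 2u+1)$ for $1\leq u\leq z$. We first define the rails $\rho$ and $\rho'$ for each cycle. If $u<z$, put
\[
\big(\rho(v),\rho'(v)\big)=\begin{cases}
(a_v,c_v)&\text{if }v<2u,\\
(b_v,d_v)&\text{if }v=2u,\\
(c_v,a_v)&\text{if }v>2u,
\end{cases}
\]
except that $\rho'(1)=b_1$ when $u=1$. The pairs of colour $2u$ or $2u+1$ that contain $2u$ are $\{1,2u\}$ and $\{2u,s\}$. Every other pair of these colours lies wholly below or wholly above $2u$, and when $u=1$ none lies below. Hence, for each pair, one track selects an edge of $Q^1$ and the other selects an edge of $Q^2$.

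If $u=z$, put $\rho(v)=a_v$ and $\rho'(v)=c_v$ for all $v$, except that $\rho'(z)=b_z$. The only pair of colour $0$ or $1$ that contains $z$ is $\{z,z+1\}$, so the same conclusion holds. Thus we have two compatible tracks.

Let $w=u+z$. Blocks $u$ and $w$ are the short ends of $N_{2u+1}$ and $N'_{2u+1}$, and the long ends of $N_{2u}$ and $N'_{2u}$. We complete these matchings as in the following table.
\[
\begin{array}{c|c|c|c|c}
&\text{matching}&\text{terminal joined to }o&\text{terminal joined to }\omega&\text{edge of }F_h\\\hline
1<u<z&N_{2u+1}&a_u&c_w&a_wb_{w+1}\\
&N'_{2u+1}&a_w&c_u&a_ub_{u+1}\\
&N_{2u}&b_u&a_w&c_ud_u\\
&N'_{2u}&b_w&a_u&c_wd_w\\\hline
1=u<z&N_{2u+1}&a_u&c_w&a_wb_{w+1}\\
&N'_{2u+1}&b_u&a_w&ob_1\\
&N_{2u}&a_w&c_u&a_1b_2\\
&N'_{2u}&b_w&a_u&c_wd_w\\\hline
u=z&N_{2u+1}&a_u&a_w&\omega a_s\\
&N'_{2u+1}&b_u&c_w&a_ub_{u+1}\\
&N_{2u}&b_w&c_u&c_wd_w\\
&N'_{2u}&a_w&a_u&c_ud_u
\end{array}
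\]
Each group of four rows uses the edges in Lemma~\ref{l:edges}(ii) for blocks $u$ and $w$ exactly once.

The last column gives an edge of the completed matching, which lies in $F_h$ by \eqref{e:Fh}. The edges $c_ud_u$ and $c_wd_w$ are caps, and $ob_1$ and $\omega a_s$ are edges to terminals. The entry $a_1b_2$ is a selected edge of colour $3$. The remaining entries lie in links by \eqref{e:contain}, since the pairs $\{u,u+1\}$ and $\{w,w+1\}$ in question have colour $2u+1$.
\end{proof}

\begin{ex}
Let $n=11$, so that $h=4$. Lemmas~\ref{l:0mod4} and~\ref{l:factors} produce the following cycles, whose translates modulo $9$ form a Dudeney set:
\[
\begin{array}{lll}
(0,1,8,3,6,5,4,7,2,\infty,\omega),&&(0,4,5,7,2,8,1,\infty,3,6,\omega),\\
(0,3,6,\infty,7,2,1,8,4,5,\omega),&&(0,2,7,3,6,4,5,\infty,8,1,\omega),\\
(0,\infty,4,5,8,1,3,6,7,2,\omega).
\end{array}
\]
\end{ex}

\begin{lem}\label{l:2mod4}
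If $h\equiv2\bmod4$ and $h\geq10$, then $G$ has a good partition.
\end{lem}

\begin{proof}
Here $s\geq5$ is odd. Let $m=(s+1)/2$ and
\[
\pi=(1\ 2)(3\ 4\ 5)(6\ 7)\cdots(s-1\ \ s).
\]
Each difference $\pi(i)-i$ is $\pm1$ or $-2$, and so is a unit. For every cycle put $\rho(v)=a_v$ and $\rho'(v)=c_v$, except that $\rho'(1)=b_1$ and $\rho'(m)=b_m$ for the cycle $(1\ 2)$. The only pairs of colour $1$ or $2$ that contain $1$ or $m$ are $\{1,s\}$ and $\{m,m+1\}$. So the first track always selects from $Q^1$ and the second from $Q^2$, and the tracks are compatible.

The matchings $N_1$ and $N_1'$ have long end $m$ and short end $1$. The matchings $N_2$ and $N_2'$ have long end $1$ and short end $m$. For $i\notin\{1,2\}$, let $x$ and $y$ be the long and short ends of $N_i$ and $N'_i$, and choose $u$ with $1\leq u<s$ and $2u+1\equiv i\bmod s$. We complete the matchings as follows.
\[
\begin{array}{c|c|c|c}
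\text{matching}&\text{terminal joined to }o&\text{terminal joined to }\omega&\text{edge of }F_1\\\hline
N_i&b_x&a_y&b_uc_{u+1}\\
N'_i&a_x&c_y&d_ua_{u+1}\\\hline
N_1&a_1&c_m&oa_1\\
N'_1&b_1&a_m&b_mc_{m+1}\\
N_2&a_m&c_1&\omega c_1\\
N'_2&b_m&a_1&d_ma_{m+1}
\end{array}
\]
Each block other than $1$ and $m$ occurs once as $x$ and once as $y$. It follows that every edge in Lemma~\ref{l:edges}(ii) is used once. In the last column, $oa_1$ and $\omega c_1$ are edges to terminals and $b_mc_{m+1}$ is a selected edge of colour $2$. The other entries lie in links by \eqref{e:contain}.
\end{proof}

\subsection{Proving that good partitions exist when $h$ is odd}\label{ss:odd}

Now $h=2s+1$ and $t=s+1$, and we will construct threads directly. Throughout this subsection the first track has the natural labelling, the permutation $\pi(i)=i-1$ and the rail $\rho(u)=a_u$. A second track is compatible with it provided that every edge it selects lies in some $Q^2_{vu}$, or has the form $a_vb_u$ or $d_va_u$ with $v<u$.

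\begin{lem}\label{l:oddred}
Suppose that there is a compatible second track for which $(0\ 1)$ is a cycle of $\pi'$. Suppose also that the matchings can be completed so that the following conditions hold.
\begin{enumerate}[(a)]
\item If block $u$ has $\lambda'(u)=i$, then the rail for the cycle of $\pi'$ containing $i$ has $\rho'(u)=a_u$ if $i=1$, and $\rho'(u)=b_u$ otherwise.
\item The completions use each edge in Lemma~\ref{l:edges}(ii) exactly once.
\item The terminals of $N_0$ and $N_0'$ are joined to $o$, and those of $N_1$ and $N'_1$ are joined to $\omega$.
\end{enumerate}
Then $G$ has a good partition.
\end{lem}

\begin{proof}
We extend each path from Lemma~\ref{l:trunk}(ii) to a Hamilton path of $W$. In the list below, the original path is shown by its ends, with dots between them. We write $w$ for the block with $\lambda'(w)=1$. In the last line, $v$ and $u$ are the blocks with $\lambda'(v)=i$ and $\lambda'(u)=\pi'(i)$.
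\[
\begin{array}{ll}
N_0:&p,\ q,\ \omega\cdots a_s\\
N_1:&b_1,\ c_1,\ q,\ p,\ d_1,\ a_1\cdots o\\
N_i\ \ (2\leq i\leq s):\qquad&b_i,\ c_i,\ q,\ p,\ d_i,\ a_i\cdots a_{i-1}\\[0.5ex]
N'_0:&\omega\cdots a_w,\ p,\ q\\
N'_1:&d_w,\ a_w\cdots o,\ p,\ q,\ b_w,\ c_w\\
N'_i\ \ (2\leq i\leq s):&c_v,\ b_v\cdots b_u,\ q,\ p,\ a_v,\ d_v
\end{array}
\]
Each of these Hamilton paths contains $F$, so its other edges form a thread. The extensions for the first track use $\omega q$ and each of the edges $pd_x$ and $qc_x$ once. Those for the second track use $op$ and each of the edges $pa_x$ and $qb_x$ once. These are exactly the edges in Lemma~\ref{l:edges}(iii). Together with (b), this shows that the $2t=h+1$ threads partition $G$. By \eqref{e:Fh}, their end pairs are the edges of $F_h$.
\end{proof}

To specify completions, we assign one of four types to each block $u$. The table below shows the terminal to be used when $u$ is a long or short end, and the vertex to which it is joined. Each type requires a particular value of $\rho'(u)$, where $\rho'$ is the rail for the cycle of $\pi'$ containing $2\lambda'(u)$.
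\[
\begin{array}{c|cc|ccc}
&\multicolumn{2}{c|}{\text{first track}}&\multicolumn{3}{c}{\text{second track}}\\
\text{type}&\text{long end}&\text{short end}&\rho'(u)&\text{long end}&\text{short end}\\\hline
\mathrm{I}&b_u\to o&a_u\to\omega&c_u&a_u\to o&c_u\to\omega\\
\mathrm{II}&c_u\to\omega&a_u\to o&b_u&a_u\to\omega&b_u\to o\\
\mathrm{III}&c_u\to\omega&a_u\to\omega&a_u&b_u\to o&a_u\to o\\
\mathrm{IV}&b_u\to o&a_u\to o&c_u&a_u\to\omega&c_u\to\omega
\end{array}
\]
Every row uses both caps and each of $oa_u$, $ob_u$, $\omega a_u$ and $\omega c_u$ once, so condition (b) will hold. For these rules to define completions, we must check that no matching has both of its terminals joined to the same vertex.

\begin{lem}\label{l:3mod4}
If $h\equiv3\bmod4$ and $h\geq11$, then $G$ has a good partition.
\end{lem}

\begin{proof}
Write $t=2z$, where $z\geq3$. In the second track, give blocks $1,2,\dots,s$ the labels
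\[
2,\ 3,\ \dots,\ z-1,\ \ z+1,\ z,\ \ z+2,\ \dots,\ t-1,\ \ 1
\]
in that order. Let $\pi'=(0\ 1)(2\ 3)\cdots(t-2\ \ t-1)$.

For the cycle $(0\ 1)$, put $\rho'(s)=a_s$, $\rho'(s-1)=d_{s-1}$ and $\rho'(u)=c_u$ otherwise. The only pairs of colour $0$ or $1$ that contain $s$ or $s-1$ are $\{s-1,s\}$ and $\{1,s-1\}$. From these we select $d_{s-1}a_s$ and $c_1d_{s-1}$, both of which are allowed.

For the cycle $(2i\ \ 2i+1)$ with $1\leq i<z$, put $\rho'(u)=b_u$ if $\lambda'(u)\in\{2i,2i+1,z+i\}$, and $\rho'(u)=c_u$ otherwise. Consider the pairs with colour in this cycle. The label $2i$ is paired only with $1$. If $i<z-1$, then $2i+1$ is paired only with $t-1$, and $z+i$ only with $z+i+1$. If $i=z-1$, then $2i+1=z+i=t-1$, and this label is in no pair. In each case the partner is a later block $u$ with $\rho'(u)=c_u$. So every selected edge lies in $Q^2$. We therefore have a compatible track, and it satisfies (a).

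Give type II to the blocks with $\lambda'(u)\in\{z+1,\dots,t-1\}$, namely blocks $z-1$ and $z+1,\dots,t-2$. Give type I to all other blocks. These types agree with the rails just defined.

If a matching has two ends, then they are both long or both short, and their labels differ by $z$. In either labelling, exactly one of two such blocks has type II. Hence one terminal is joined to $o$ and the other to $\omega$. Finally, block $z$ has type I, and has label $z$ in both tracks. It is the long end of $N_0$ and $N'_0$ and the short end of $N_1$ and $N'_1$. So (c) holds, and Lemma~\ref{l:oddred} applies.
\end{proof}

\begin{lem}\label{l:1mod4}
If $h\equiv1\bmod4$ and $h\geq13$, then $G$ has a good partition.
\end{lem}

\begin{proof}
Here $s\geq6$ is even and $t$ is odd. Give the second track the natural labelling, and let
\[
\pi'=(0\ 1)(2\ 3\ 4)(5\ 6)\cdots(s-1\ \ s).
\]
We define the rails as follows.
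\begin{itemize}
\item For $(0\ 1)$, put $\rho'(u)=a_u$ if $u\leq s/2$, and $\rho'(u)=b_u$ otherwise. A pair $v<u$ of colour $0$ or $1$ has $v\leq s/2<u$, so we select $a_vb_u$.
\item For $(2\ 3\ 4)$, put $\rho'(1)=a_1$, put $\rho'(u)=b_u$ for $u\in\{2,3,4\}$, and put $\rho'(u)=c_u$ for $u\geq5$. From $\{1,2\}$ and $\{1,3\}$ we select $a_1b_2$ and $a_1b_3$. Any other pair $v<u$ of these colours has $v+u\geq t+2$. Then $v\geq3$ and $u\geq5$, so we select an edge of $Q^2_{vu}$.
\item For $(j-1\ \ j)$ with $j$ even and $6\leq j\leq s$, put $\rho'(u)=a_u$ if $u<j/2$, put $\rho'(u)=b_u$ if $j/2\leq u\leq(s+j)/2$, and put $\rho'(u)=c_u$ otherwise. Let $v<u$. If $v+u\in\{j-1,j\}$, then $v<j/2\leq u<j$ and we select $a_vb_u$. If $v+u\in\{t+j-1,t+j\}$, then $j\leq v\leq(s+j)/2<u$ and we select $b_vc_u$.
\end{itemize}
This gives a compatible track that satisfies (a).

Let $\mu=s/2+2$, so that $\mu\geq5$ and $2\mu\equiv3\bmod t$. Give type III to block $1$, type IV to block $\mu$ and type II to all other blocks. These types agree with the rails. Indeed, the ends for $(0\ 1)$ and $(j-1\ \ j)$ are $s/2+1$, $j/2$ and $(s+j)/2$, and those for $(2\ 3\ 4)$ are $1$, $\mu$ and $2$.

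Since $t$ is odd, each matching has at most one long end and at most one short end. The matching $N_3$ has long end $\mu$ and short end $1$, while $N'_2$ has long end $1$ and short end $\mu$. In these two matchings, the terminal at the long end is joined to $o$ and the terminal at the short end to $\omega$. In all other matchings, long ends are joined to $\omega$ and short ends to $o$. So the completions are valid. The only end of $N_0$ or $N_0'$ is short, and the only end of $N_1$ or $N'_1$ is long. So (c) holds, and Lemma~\ref{l:oddred} applies.
\end{proof}

We can now prove the results stated in \S\ref{s:intro}.

\begin{proof}[Proof of Theorem~\ref{t:cyclic}]
Lemmas~\ref{l:0mod4}, \ref{l:2mod4}, \ref{l:3mod4} and~\ref{l:1mod4} give a good partition for every $h\geq1$ other than $1,2,3,5,6,7$ and $9$. These values of $h$ correspond to $n=5,7,9,13,15,17$ and $21$. For every other odd $n\geq5$, Lemma~\ref{l:develop} gives a Dudeney set that is invariant under $x\mapsto x+1$.
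\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Theorems~\ref{t:cyclic} and~\ref{t:known}(i), only the eight orders excluded from Theorem~\ref{t:cyclic} remain. Theorem~\ref{t:known}(ii) covers $n\in\{3,5,9,17\}$. Theorem~\ref{t:known}(iii) covers $n\in\{7,13,15,21\}$, because $2$ is a primitive root modulo each of $5$, $11$, $13$ and $19$.
\end{proof}

\section{Conclusion and further research}\label{s:c}

Dudeney's round table problem has a solution for every number of people, and for all but eight odd orders we have given an explicit cyclic solution. The analogous problem for a row of seats follows at once. Deleting one vertex from each cycle of a Dudeney set of order $n+1$ gives a set of Hamilton paths of $K_n$ that contains every $2$-path exactly once. Hence such a set exists for all $n\geq3$.

A natural next step is to allow several tables. For which $2$-regular graphs $H$ on $n$ vertices can the $2$-paths of $K_n$ be covered exactly once by copies of $H$? Lemma~\ref{l:link} does not depend on how the links are strung together, so it may be of use for this question too.

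Our method says nothing directly about Kotzig's conjecture. Each of our matchings has to combine well with only the single $1$-factor $F$, whereas a perfect $1$-factorisation imposes a condition on every pair of $1$-factors. It would be interesting to find pieces like our links that can be reduced with respect to many $1$-factors at once.

\end{document}
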